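# A short proof of the Bourke–Lack theorem on skew monoidal categories and skew multicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourke and Lack proved that skew monoidal categories are 2-equivalent to left representable skew multicategories. Their proof rests on a combinatorial description of free skew monoidal categories. We give a direct proof that uses no coherence theorem. The main step is to define multimaps as natural transformations that commute with the associator. Substitution is then composition of natural transformations, so it is automatically associative. Left representability follows by using each of the five skew monoidal axioms once.

## 1. Introduction

Let $\mathbf{Skew}$ be the 2-category of skew monoidal categories, lax monoidal functors and monoidal natural transformations. Let $\mathbf{LRep}$ be the full sub-2-category of skew multicategories on the left representable ones. The definitions are recalled in Section 2.

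**Theorem** (Bourke–Lack [1, Theorem 6.1]). *The 2-categories $\mathbf{LRep}$ and $\mathbf{Skew}$ are 2-equivalent.*

This is the skew analogue of Hermida's theorem on representable multicategories [4].

**Previous work.** The difficult step is to build a skew multicategory from a skew monoidal category. In [1], a multimap is a morphism out of a left-bracketed tensor product. Substitution then involves rebracketing maps, and its associativity is a coherence problem. This is a real obstacle, because not all diagrams of structure maps commute in a skew monoidal category.

The proof in [1] has three layers.

1. Lack and Street [7] describe the free skew monoidal category on one object, using Tamari lattices and bracketing functions.
2. Bourke and Lack [2] refine this description and construct adjunctions between operads. They deduce that skew monoidal categories are certain colax algebras [2, Theorem 7.8].
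3. These colax algebras are compared with skew multicategories in [1].

Uustalu [10] and Uustalu, Veltri and Zeilberger [11] prove other coherence theorems for free skew monoidal categories, by rewriting and by sequent calculus respectively. Lobbia [8] gives a finite description of left representable skew multicategories. The papers [3, 8, 11] take the general correspondence from [1], and I know of no proof of it simpler than the original.

**What is new.** We prove the full theorem, including lax functors and 2-cells, directly from the definitions. We use no free skew monoidal categories, coherence theorems, operads or colax algebras. Every induction is on the length of a list.

The new ingredient is the construction in Section 4. A loose multimap $(a_1,\dots,a_n)\to b$ is *defined* to be a natural family

$$(\cdots(x\otimes a_1)\otimes\cdots)\otimes a_n\longrightarrow x\otimes b$$

that commutes with the associator. A tight multimap is such a family in which $x$ may also be absent. Substituting these families into one another requires no rebracketing. Two short Yoneda-style arguments then identify them with morphisms out of left-bracketed products.

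**Sources of the ideas.** The construction adapts the Cayley argument by which Joyal and Street strictify a monoidal category [5]. Szlachányi [9, Example 2.3] noted that in the skew case the canonical functor into endofunctors need not be strong monoidal. It therefore gives no strictification, but we show that the argument still gives the correct multimaps. Iterated associators like ours are used to interpret sequents in [11]. Lemma 1 and the formulas (2) below are from [1], and similar low-arity calculations appear in [8]. All of this is proved here.

## 2. Definitions

Composition is always written $\circ$. For objects we abbreviate $a\otimes b$ to $ab$.

### Skew monoidal categories

A *skew monoidal category* [9] is a category $\mathcal C$ with a functor $\otimes\colon\mathcal C^2\to\mathcal C$, an object $i$, and natural transformations

$$\alpha_{a,b,c}\colon (ab)c\to a(bc),\qquad \lambda_a\colon ia\to a,\qquad \rho_a\colon a\to ai$$

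such that

- **(S1)** $\alpha_{a,b,cd}\circ\alpha_{ab,c,d}=(1_a\otimes\alpha_{b,c,d})\circ\alpha_{a,bc,d}\circ(\alpha_{a,b,c}\otimes1_d)$;
- **(S2)** $\alpha_{a,b,i}\circ\rho_{ab}=1_a\otimes\rho_b$;
- **(S3)** $\lambda_{ab}\circ\alpha_{i,a,b}=\lambda_a\otimes1_b$;
- **(S4)** $(1_a\otimes\lambda_b)\circ\alpha_{a,i,b}\circ(\rho_a\otimes1_b)=1_{ab}$;
- **(S5)** $\lambda_i\circ\rho_i=1_i$.

A *lax monoidal functor* is a functor $F$ with a natural family $\varphi\colon Fa\otimes Fb\to F(ab)$ and a morphism $\varphi_0\colon i\to Fi$ such that

- **(F1)** $F\alpha\circ\varphi\circ(\varphi\otimes1)=\varphi\circ(1\otimes\varphi)\circ\alpha$;
- **(F2)** $F\lambda\circ\varphi\circ(\varphi_0\otimes1)=\lambda$;
- **(F3)** $F\rho=\varphi\circ(1\otimes\varphi_0)\circ\rho$.

A natural transformation $\tau\colon F\to G$ is *monoidal* if $\tau\circ\varphi^F=\varphi^G\circ(\tau\otimes\tau)$ and $\tau\circ\varphi_0^F=\varphi_0^G$.

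### Skew multicategories

We use the definition of [1, §4], in unpacked form. Capital Greek letters denote finite lists of objects. A *skew multicategory* $\mathbb A$ has objects and the following data.

- For each $\Gamma$ and $b$, there is a set $\mathbb A_\ell(\Gamma;b)$ of *loose* maps $\Gamma\to b$.
- For nonempty $\Gamma$, there are also a set $\mathbb A_t(\Gamma;b)$ of *tight* maps and a function $j\colon\mathbb A_t(\Gamma;b)\to\mathbb A_\ell(\Gamma;b)$, not necessarily injective. We call $t$ or $\ell$ the *type* of a map, and put $jf=f$ when $f$ is loose.
- There are tight identities $1_a\colon(a)\to a$.
- For $g\colon(b_1,\dots,b_n)\to c$ and $f_k\colon\Gamma_k\to b_k$, there is a substitution $g(f_1,\dots,f_n)\colon\Gamma_1\cdots\Gamma_n\to c$. It is tight exactly when $g$ and $f_1$ are.

Substitution is associative and unital. It is also *compatible with $j$*: if $j$ is applied to some of $g,f_1,\dots,f_n$, the result is unchanged if it remains tight, and is otherwise replaced by its image under $j$.

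We call tight unary maps *arrows*. They form a category. We write $h\circ f=h(f)$ when $h$ is an arrow, and $g\circ_1f=g(f,1,\dots,1)$.

A *morphism* $F\colon\mathbb A\to\mathbb B$ acts on objects and maps, preserving domains, codomains, types, $j$, identities and substitution. A *2-cell* $\tau\colon F\to G$ is a family of arrows $\tau_a\colon Fa\to Ga$ such that

$$\tau_b\circ Ff=(Gf)(\tau_{a_1},\dots,\tau_{a_n})\tag{1}$$

for every map $f\colon(a_1,\dots,a_n)\to b$. The 2-cells compose as natural transformations do.

A map $p\colon\Gamma\to m$ of type $\varepsilon$ is *left universal* if

$$-\circ_1p\colon\ \mathbb A_t(m,\Delta;c)\longrightarrow\mathbb A_\varepsilon(\Gamma,\Delta;c)$$

is bijective for all $\Delta$ and $c$. We call $\mathbb A$ *left representable* if every list is the domain of a left universal loose map, and every nonempty list is the domain of a left universal tight map.

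In [1] a map is called universal if this bijectivity holds for empty $\Delta$, and one asks that universal maps exist and are all left universal. That condition is equivalent to ours, since universal maps with the same type and domain differ by an invertible arrow.

### Combs

Suppose we are given a nullary map $u\colon()\to i$ and, for all $a,b$, a tight map $\theta_{a,b}\colon(a,b)\to ab$ to some object $ab$. Write

$$\langle f,g\rangle=\theta(f,g).$$

This map has the same type as $f$. Define *combs* recursively: $u$ and each $1_a$ are combs, and if $p$ is a comb then so is each $\langle p,1_a\rangle$. There is exactly one comb for each possible type and domain.

**Lemma 1.** *If $u$ and all $\theta_{a,b}$ are left universal, then so is every comb. Hence $\mathbb A$ is left representable, and every map is uniquely of the form $h\circ p$ with $h$ an arrow and $p$ a comb.*

*Proof.* Identities are left universal. Since $g\circ_1\langle p,1\rangle=(g\circ_1\theta)\circ_1p$, if $p$ is left universal then so is $\langle p,1\rangle$. The last assertion is the case of empty $\Delta$. ∎

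## 3. From skew multicategories to skew monoidal categories

Let $\mathbb A$ be left representable, and choose left universal maps $u$ and $\theta_{a,b}$. By Lemma 1, the following equations define arrows $h\otimes k$ (for arrows $h,k$), $\alpha$, $\lambda$ and $\rho$:

$$
\begin{aligned}
(h\otimes k)\circ\langle1,1\rangle&=\langle h,k\rangle, &\qquad \alpha\circ\langle\langle1,1\rangle,1\rangle&=\langle1,\langle1,1\rangle\rangle,\\
\lambda\circ\langle u,1\rangle&=j1, & \rho&=\langle1,u\rangle.
\end{aligned}\tag{2}
$$

Substituting arbitrary maps $e,f,g$ into them gives four rules:

$$
\begin{aligned}
(h\otimes k)\circ\langle f,g\rangle&=\langle h\circ f,k\circ g\rangle, &\qquad \alpha\circ\langle\langle e,f\rangle,g\rangle&=\langle e,\langle f,g\rangle\rangle,\\
\lambda\circ\langle u,f\rangle&=jf, & \rho\circ f&=\langle f,u\rangle.
\end{aligned}\tag{R}
$$

**Proposition 2.** *These data make the category of arrows of $\mathbb A$ into a skew monoidal category $K\mathbb A$.*

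*Proof.* Clearly $1\otimes1=1$. By Lemma 1, two parallel arrows are equal if they have the same composite with a comb. For each remaining equation, the table gives a comb and the value that (R) assigns to both composites.

| Equation | Comb | Common value |
|---|---|---|
| $(h'\otimes k')\circ(h\otimes k)=(h'\circ h)\otimes(k'\circ k)$ | $\langle1,1\rangle$ | $\langle h'\circ h,k'\circ k\rangle$ |
| naturality of $\alpha$ in $h,k,l$ | $\langle\langle1,1\rangle,1\rangle$ | $\langle h,\langle k,l\rangle\rangle$ |
| naturality of $\lambda$ in $h$ | $\langle u,1\rangle$ | $jh$ |
| naturality of $\rho$ in $h$ | $1$ | $\langle h,u\rangle$ |
| (S1) | $\langle\langle\langle1,1\rangle,1\rangle,1\rangle$ | $\langle1,\langle1,\langle1,1\rangle\rangle\rangle$ |
| (S2) | $\langle1,1\rangle$ | $\langle1,\langle1,u\rangle\rangle$ |
| (S3) | $\langle\langle u,1\rangle,1\rangle$ | $j\langle1,1\rangle=\langle j1,1\rangle$ |
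| (S4) | $\langle1,1\rangle$ | $\langle1,j1\rangle=\langle1,1\rangle$ |
| (S5) | $u$ | $ju=u$ |

The rows for naturality of $\lambda$, (S3) and (S4) also use compatibility with $j$. ∎

## 4. From skew monoidal categories to skew multicategories

Fix a skew monoidal category $\mathcal C$. We construct a left representable skew multicategory $\mathbb M$ with $K\mathbb M\cong\mathcal C$.

Let $\mathcal C^+$ be $\mathcal C$ with one new isolated object $\bullet$. Extend $\otimes$ to $\mathcal C^+$ by making $\bullet$ a strict two-sided unit, and let $\alpha$ be the identity whenever one of its arguments is $\bullet$. Then $\alpha$ is still natural and (S1) still holds, the new cases being trivial.

For a list $\Gamma=(a_1,\dots,a_n)$ of objects of $\mathcal C$, put

$$x\cdot\Gamma=(\cdots((xa_1)a_2)\cdots)a_n,\qquad x\cdot()=x.$$

This is a functor of $x\in\mathcal C^+$, and $(x\cdot\Gamma)\cdot\Delta=x\cdot\Gamma\Delta$ holds strictly. Its value lies in $\mathcal C$ unless $x=\bullet$ and $\Gamma$ is empty.

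### 4.1. Natural transformations form a skew multicategory

A *loose transformation* $f\colon\Gamma\Rightarrow\Delta$ is a family $f_x\colon x\cdot\Gamma\to x\cdot\Delta$ natural in $x\in\mathcal C$. For nonempty $\Gamma$ and $\Delta$, a *tight transformation* is such a family natural in $x\in\mathcal C^+$. Thus these are natural transformations between functors $\mathcal C\to\mathcal C$ and $\mathcal C^+\to\mathcal C$ respectively. Let $j$ be restriction to $\mathcal C$.

Transformations of the same type compose vertically, by $(g\circ f)_x=g_x\circ f_x$. Any $f\colon\Gamma\Rightarrow\Delta$ and any loose $f'\colon\Gamma'\Rightarrow\Delta'$ have the usual horizontal composite

$$f*f'\colon\Gamma\Gamma'\Rightarrow\Delta\Delta',\qquad (f*f')_x=f'_{x\cdot\Delta}\circ(f_x\cdot\Gamma'),\tag{3}$$

which has the type of $f$.

Take a map $\Gamma\to b$ to be a transformation $\Gamma\Rightarrow(b)$, with the evident identities, and define

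$$
g(f_1,\dots,f_n)=
\begin{cases}
g\circ(f_1*jf_2*\cdots*jf_n)&\text{if $g$ and $f_1$ are tight},\\
jg\circ(jf_1*jf_2*\cdots*jf_n)&\text{otherwise.}
\end{cases}\tag{4}
$$

An empty horizontal composite is the identity.

This defines a skew multicategory with the objects of $\mathcal C$. The unit laws are immediate, and compatibility with $j$ holds because restriction preserves both compositions. For associativity, substitute further maps into each $f_k$, and let $E_k$ be their horizontal composite. The two sides of the associative law are

$$g\circ(f_1*\cdots*f_n)\circ(E_1*\cdots*E_n)\quad\text{and}\quad g\circ\big((f_1\circ E_1)*\cdots*(f_n\circ E_n)\big).$$

Here $j$ is understood to be applied to every map, except that when the result is tight it is not applied to $g$, to $f_1$, or to the first factor of $E_1$. The two sides agree by the interchange law for natural transformations.

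We record one case of (4). For tight $g\colon(m,\Delta)\to c$ and any $f\colon\Gamma\to m$,

$$(g\circ_1f)_x=g_x\circ(f_x\cdot\Delta).\tag{5}$$

### 4.2. Equivariant transformations

For $x\in\mathcal C$ and $y\in\mathcal C^+$, define natural maps $\alpha^\Gamma_{x,y}\colon(xy)\cdot\Gamma\to x(y\cdot\Gamma)$ by

$$\alpha^{()}_{x,y}=1,\qquad\alpha^{\Gamma,a}_{x,y}=\alpha_{x,\,y\cdot\Gamma,\,a}\circ(\alpha^\Gamma_{x,y}\otimes1_a).$$

Induction on $\Delta$, using only functoriality of $\otimes$, gives

$$\alpha^{\Gamma\Delta}_{x,y}=\alpha^\Delta_{x,\,y\cdot\Gamma}\circ(\alpha^\Gamma_{x,y}\cdot\Delta).\tag{6}$$

Call a transformation $f\colon\Gamma\Rightarrow\Delta$ *equivariant* if

$$\alpha^\Delta_{x,y}\circ f_{xy}=(1_x\otimes f_y)\circ\alpha^\Gamma_{x,y}\tag{E}$$

for all $x\in\mathcal C$ and all $y$ at which $f$ is defined. For tight $f$ this includes $y=\bullet$.

**Lemma 3.** *Equivariant transformations include the identities and are closed under $j$, $\circ$ and $*$.*

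*Proof.* Only $*$ needs a calculation. For equivariant $f,f'$ as in (3),

$$
\begin{aligned}
&\alpha^{\Delta\Delta'}_{x,y}\circ(f*f')_{xy}\\
&\quad=\alpha^{\Delta'}_{x,y\cdot\Delta}\circ(\alpha^\Delta_{x,y}\cdot\Delta')\circ f'_{(xy)\cdot\Delta}\circ(f_{xy}\cdot\Gamma')&&\text{by (3), (6)}\\
&\quad=\alpha^{\Delta'}_{x,y\cdot\Delta}\circ f'_{x(y\cdot\Delta)}\circ\big((\alpha^\Delta_{x,y}\circ f_{xy})\cdot\Gamma'\big)&&\text{by naturality of }f'\\
&\quad=(1\otimes f'_{y\cdot\Delta})\circ\alpha^{\Gamma'}_{x,y\cdot\Delta}\circ\big((1\otimes f_y)\cdot\Gamma'\big)\circ(\alpha^\Gamma_{x,y}\cdot\Gamma')&&\text{by (E) for $f'$ and $f$}\\
&\quad=(1\otimes f'_{y\cdot\Delta})\circ\big(1\otimes(f_y\cdot\Gamma')\big)\circ\alpha^{\Gamma'}_{x,y\cdot\Gamma}\circ(\alpha^\Gamma_{x,y}\cdot\Gamma')&&\text{by naturality of }\alpha^{\Gamma'}\\
&\quad=\big(1\otimes(f*f')_y\big)\circ\alpha^{\Gamma\Gamma'}_{x,y}&&\text{by (3), (6).}
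\end{aligned}
$$

This is (E) for $f*f'$. ∎

Hence **the equivariant maps form a skew multicategory $\mathbb M$.** It contains the following maps.

| Map | Component at $x$ | Condition (E) is |
|---|---|---|
| tight $\hat h\colon(a)\to b$, for $h\colon a\to b$ in $\mathcal C$ | $1_x\otimes h$ | naturality of $\alpha$ |
| tight $\theta_{a,b}\colon(a,b)\to ab$ | $\alpha_{x,a,b}$ | (S1) |
| loose $u\colon()\to i$ | $\rho_x$ | (S2) |

Note that $\hat h_\bullet=h$ and $\theta_\bullet=1$.

### 4.3. Left representability

**Lemma 4.** *The function $f\mapsto f_\bullet$ is a bijection $\mathbb M_t(a,\Gamma;b)\to\mathcal C(a\cdot\Gamma,b)$.*

*Proof.* By (6), condition (E) at $y=\bullet$ reads

$$f_x=(1_x\otimes f_\bullet)\circ\alpha^\Gamma_{x,a}.\tag{7}$$

This proves injectivity. For surjectivity, let $p\colon(a,\Gamma)\to a\cdot\Gamma$ be the tight comb built from the maps $\theta$. By (5) and induction, $p_\bullet=1$. Thus $(\hat h\circ p)_\bullet=h$ for every $h\colon a\cdot\Gamma\to b$. ∎

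In particular, $h\mapsto\hat h$ identifies $\mathcal C$ with the category of arrows of $\mathbb M$.

**Lemma 5.** *The maps $\theta_{a,b}$ and $u$ are left universal in $\mathbb M$.*

*Proof.* By (5), $(g\circ_1\theta_{a,b})_\bullet=g_\bullet$. Under Lemma 4, the function $-\circ_1\theta_{a,b}$ is therefore the identity of $\mathcal C((ab)\cdot\Delta,c)$.

By (5) and (7), Lemma 4 turns $-\circ_1u$ into the function

$$\mathcal C(i\cdot\Delta,c)\to\mathbb M_\ell(\Delta;c),\qquad h\mapsto h^\sharp,\qquad h^\sharp_x=(1_x\otimes h)\circ\alpha^\Delta_{x,i}\circ(\rho_x\cdot\Delta).$$

We claim that its inverse is $f\mapsto f^\flat=\lambda_c\circ f_i$. Induction on $\Delta$, with (S3) as the inductive step, gives

$$\lambda_{i\cdot\Delta}\circ\alpha^\Delta_{i,i}=\lambda_i\cdot\Delta.$$

Naturality of $\lambda$, this equation and (S5) now give

$$(h^\sharp)^\flat=h\circ\lambda_{i\cdot\Delta}\circ\alpha^\Delta_{i,i}\circ(\rho_i\cdot\Delta)=h\circ\big((\lambda_i\circ\rho_i)\cdot\Delta\big)=h.$$

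In the other direction,

$$
\begin{aligned}
(f^\flat)^\sharp_x&=(1_x\otimes\lambda_c)\circ(1_x\otimes f_i)\circ\alpha^\Delta_{x,i}\circ(\rho_x\cdot\Delta)\\
&=(1_x\otimes\lambda_c)\circ\alpha_{x,i,c}\circ f_{xi}\circ(\rho_x\cdot\Delta)&&\text{by (E)}\\
&=(1_x\otimes\lambda_c)\circ\alpha_{x,i,c}\circ(\rho_x\otimes1_c)\circ f_x&&\text{by naturality of }f\\
&=f_x&&\text{by (S4).}
\end{aligned}
$$

So $-\circ_1u$ is bijective. ∎

These bijections also show that $\mathbb M$ has small sets of maps whenever $\mathcal C$ is locally small.

**Proposition 6.** *The skew multicategory $\mathbb M$ is left representable. With the above choice of $u$ and $\theta$, the identification $h\mapsto\hat h$ is an isomorphism $\mathcal C\cong K\mathbb M$ that preserves the skew monoidal structure strictly.*

*Proof.* Left representability follows from Lemmas 1 and 5. The unit object and the tensor product of objects agree by construction. It remains to check that the structure of $\mathcal C$ satisfies the defining equations (2).

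By (3) and (4),

$$\langle\hat h,\hat k\rangle_\bullet=h\otimes k,\qquad\langle1_a,\theta_{b,c}\rangle_\bullet=\alpha_{a,b,c},\qquad\langle1_a,u\rangle_\bullet=\rho_a.$$

Tight combs have $\bullet$-component $1$, so Lemma 4 gives the equations for $\otimes$, $\alpha$ and $\rho$. Finally $(j1_a)^\flat=\lambda_a$, so

$$\hat\lambda_a\circ\langle u,1_a\rangle=(\hat\lambda_a\circ\theta_{i,a})\circ_1u=\lambda_a^\sharp=j1_a.$$

This is the equation for $\lambda$. ∎

## 5. Morphisms and 2-cells

Let $\mathbb A$ and $\mathbb B$ be left representable, each with chosen left universal maps $u$ and $\theta$. A morphism $F\colon\mathbb A\to\mathbb B$ restricts to a functor on arrows. By Lemma 1 there are unique arrows $\varphi$ and $\varphi_0$ with $F\theta=\varphi\circ\theta$ and $Fu=\varphi_0\circ u$. It follows that

$$F\langle f,g\rangle=\varphi\circ\langle Ff,Fg\rangle\tag{8}$$

for all maps $f,g$. Put $KF=(F,\varphi,\varphi_0)$.

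**Proposition 7.** *The assignment $F\mapsto KF$ is a bijection from morphisms $\mathbb A\to\mathbb B$ to lax monoidal functors $K\mathbb A\to K\mathbb B$.*

*Proof.* We check that $KF$ is lax monoidal as in Proposition 2, using (R) and (8).

| Equation | Comb | Common value |
|---|---|---|
| naturality of $\varphi$ in $h,k$ | $\langle1,1\rangle$ | $F\langle h,k\rangle$ |
| (F1) | $\langle\langle1,1\rangle,1\rangle$ | $F\langle1,\langle1,1\rangle\rangle$ |
| (F2) | $\langle u,1\rangle$ | $F(j1)=j1$ |
| (F3) | $1$ | $F\langle1,u\rangle$ |

Conversely, let $(F,\varphi,\varphi_0)$ be lax monoidal. Any morphism inducing it must satisfy

$$F1=1,\qquad Fu=\varphi_0\circ u,\qquad F\langle p,1\rangle=\varphi\circ\langle Fp,1\rangle,\qquad F(h\circ p)=Fh\circ Fp$$

for combs $p$ and arrows $h$. By Lemma 1, these formulas define exactly one extension of $F$ to all maps. It preserves domains, codomains, types and identities, and $F\theta=\varphi\circ\theta$. Functoriality gives

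$$F(h\circ f)=Fh\circ Ff\tag{9}$$

for every arrow $h$ and every map $f$. We must show that the extension preserves $j$ and substitution.

*Step 1: the extension satisfies (8).* If (8) holds for $(f,g)$, then it holds for $(h\circ f,k\circ g)$, by (R), (9) and naturality of $\varphi$. So we may assume that $g$ is a comb. We use induction on $g$, for all $f$ at once.

For $g=1$, equation (8) holds by definition when $f$ is a comb, and hence for all $f$.

For $g=u$, axiom (F3) gives

$$F\langle f,u\rangle=F\rho\circ Ff=\varphi\circ(1\otimes\varphi_0)\circ\langle Ff,u\rangle=\varphi\circ\langle Ff,Fu\rangle.$$

For $g=\langle p,1\rangle$,

$$
\begin{aligned}
F\langle f,\langle p,1\rangle\rangle&=F\alpha\circ F\langle\langle f,p\rangle,1\rangle&&\text{by (R), (9)}\\
&=F\alpha\circ\varphi\circ(\varphi\otimes1)\circ\langle\langle Ff,Fp\rangle,1\rangle&&\text{by the cases $1$ and $p$}\\
&=\varphi\circ(1\otimes\varphi)\circ\langle Ff,\langle Fp,1\rangle\rangle&&\text{by (F1), (R)}\\
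&=\varphi\circ\langle Ff,F\langle p,1\rangle\rangle.
\end{aligned}
$$

*Step 2: it preserves $j$.* By (R), (8), (9) and (F2),

$$F(jf)=F\lambda\circ F\langle u,f\rangle=F\lambda\circ\varphi\circ(\varphi_0\otimes1)\circ\langle u,Ff\rangle=\lambda\circ\langle u,Ff\rangle=j(Ff).$$

*Step 3: it preserves substitution.* We need $F(g(f_1,\dots,f_n))=(Fg)(Ff_1,\dots,Ff_n)$. By (9) we may assume that $g$ is a comb. The cases $g=1$ and $g=u$ are trivial. For $g=\langle p,1\rangle$, equation (8) and induction give

$$
\begin{aligned}
F(g(f_1,\dots,f_n))&=F\langle p(f_1,\dots,f_{n-1}),f_n\rangle\\
&=\varphi\circ\langle(Fp)(Ff_1,\dots,Ff_{n-1}),Ff_n\rangle\\
&=(Fg)(Ff_1,\dots,Ff_n).
\end{aligned}
$$

Thus the extension is a morphism, and it is the only one inducing $(F,\varphi,\varphi_0)$. ∎

**Proposition 8.** *A family of arrows $\tau_a\colon Fa\to Ga$ is a 2-cell $F\to G$ if and only if it is a monoidal natural transformation $KF\to KG$.*

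*Proof.* The maps satisfying (1) are closed under substitution. Indeed, if $g,f_1,\dots,f_n$ satisfy (1), then

$$\tau\circ F(g(f_1,\dots,f_n))=(Gg)(\tau\circ Ff_1,\dots,\tau\circ Ff_n)=\big(G(g(f_1,\dots,f_n))\big)(\tau,\dots,\tau).$$

By Lemma 1, $\tau$ is therefore a 2-cell exactly when (1) holds for arrows, for the maps $\theta$, and for $u$. For arrows, (1) is naturality. For $\theta$ and $u$ it reads

$$\tau\circ\varphi^F\circ\theta=\varphi^G\circ(\tau\otimes\tau)\circ\theta,\qquad\tau\circ\varphi^F_0\circ u=\varphi_0^G\circ u.$$

By universality of $\theta$ and $u$, these are the two conditions for $\tau$ to be monoidal. ∎

## 6. Proof of the theorem

Choose $u$ and $\theta$ in each left representable skew multicategory. For composable morphisms $F$ and $G$,

$$GF\theta=G\varphi^F\circ\varphi^G\circ\theta,\qquad GFu=G\varphi_0^F\circ\varphi_0^G\circ u.$$

So $K(GF)$ is the usual composite of the lax monoidal functors $KF$ and $KG$. Also, $K$ preserves identities and leaves the components of 2-cells unchanged. It is therefore a 2-functor

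$$K\colon\mathbf{LRep}\longrightarrow\mathbf{Skew}.$$

By Propositions 7 and 8, $K$ is an isomorphism on each hom-category.

Two choices of $u$ and $\theta$ in the same $\mathbb A$ give isomorphic objects of $\mathbf{Skew}$, since the identity morphism of $\mathbb A$ induces mutually inverse lax monoidal functors between them. By Proposition 6, every skew monoidal category is thus isomorphic to one in the image of $K$.

A 2-functor that is an isomorphism on hom-categories and surjective on objects up to isomorphism is a 2-equivalence [6, §1.11]. This proves the theorem. ∎
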